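\documentclass[10pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Com}{\mathscr{C}om}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\dd}{\mathrm d}
\newcommand{\oc}[2]{[\begin{subarray}{c} #1 \\ #2 \end{subarray}]}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Th}{Theorem}\renewcommand{\theTh}{\Alph{Th}}

\title[Formal operations via multilinear forms]{Formal operations on the Hochschild chains of commutative algebras via multilinear forms}
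\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Klamt's description of the formal operations on the Hochschild chains of commutative algebras. Evaluation on polynomial algebras turns the lowest component of a cycle into a multilinear differential form. One explicit homotopy then shows that the lowest components of her generators account for all the homology.
\end{abstract}

\maketitle

\section*{Introduction}
The Hochschild complex of a commutative algebra carries the shuffle product, Connes' operator $B$ and Loday's shuffle operations $sh^k$ \cite{loda89}. All of them belong to Wahl's complex of formal operations \cite{wahl}, and Klamt proved in \cite{klamt} that they generate its homology if infinite sums are allowed. In this paper we give a simpler proof of her theorem.

\medskip

Let $\F$ be a field and $\Com$ the PROP of unital commutative $\F$--algebras. Elements of the complex $\Nat_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2})$ of formal operations (see Section \ref{sec:formal}) give natural maps
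\[C(R)^{\otimes n_1}\otimes R^{\otimes m_1}\to C(R)^{\otimes n_2}\otimes R^{\otimes m_2},\]
where $C(R)$ is the Hochschild complex of a commutative algebra $R$. With $B^k=B\circ sh^k$, the result for one input and one output is:

\begin{Th}[{\cite[Theorem A]{klamt}}]\label{Th:A}
The homology of $\Nat_\Com(\oc{1}{0},\oc{1}{0})$ vanishes outside degrees $0$ and $1$. Each class of degree $0$ has exactly one representative $\sum_{k\geq0}c_k\,sh^k$ and each class of degree $1$ exactly one representative $\sum_{k\geq0}c_kB^k$, with $c_k\in\F$. Only the terms with $k\leq n$ act on Hochschild degree $n$.
\end{Th}

In general one applies some $sh^k$ or $B^k$ to every input and multiplies the results into the outputs. The operations obtained in this way span complexes $A_{k_1,\ldots,k_{n_1}}$ with zero differential (Definition \ref{def:elements}).

\begin{Th}[{\cite[Theorem B]{klamt}, see Theorem \ref{th:main}}]\label{Th:B}
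For all $n_1,m_1,n_2,m_2\geq0$, summation defines a quasi-isomorphism
\[\prod_{k_1,\ldots,k_{n_1}\geq0}A_{k_1,\ldots,k_{n_1}}\longrightarrow\Nat_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2}).\]
\end{Th}

The proof in \cite{klamt} starts with Theorem \ref{Th:A}. It compares the operations with the dual Hochschild complex of $H^*(S^1)$ by the Alexander--Whitney map, and computes this map on all components of $sh^k$ and $B^k$ using the Eulerian decomposition of the symmetric groups. Theorem \ref{Th:B} is then reached through several intermediate multi-cosimplicial multi-simplicial complexes, which are compared by means of convergence results for double complexes.

We need neither a comparison map nor the intermediate complexes. A formal operation is determined by its values on the chains $t_0\otimes\cdots\otimes t_n$ of polynomial algebras, whose Hochschild homology consists of differential forms. The first nonzero values of $sh^k$ and $B^k$ are
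\[t_0\,\dd t_1\cdots\dd t_k\qquad\text{and}\qquad \dd t_0\,\dd t_1\cdots\dd t_k,\]
and their higher components never have to be computed. On forms, the remaining part of the differential is given by the Leibniz rule. Several inputs then contribute a plain tensor product, and several outputs only enlarge an alphabet. A single homotopy, which deletes one letter, replaces both the normalization and the separation of the outputs. Thus all cases are treated at once, and the argument also works over $\Z$. The homological results we quote are the K\"unneth formula and the Hochschild homology of a polynomial algebra. The latter takes the place of the homology of a torus in \cite{klamt}.

Several ingredients come from earlier work. The product description of the formal operations and their filtration by input length are due to Wahl \cite{wahl}, and describing a PROP by multilinear parts of free algebras is standard. For $n_2=1$ and $m_2=0$, our complex $W$ is the dual Hochschild complex of $H^*(S^1)$, whose reduced version appears in \cite{klamt}, where the connection is credited to Goodwillie. Our homotopy is of the usual extra degeneracy type, as is the one in \cite[Section 3.4]{klamt}. The last step is the standard comparison argument for complete filtrations (cf.\ \cite[Theorem 5.5.11]{weib}), which we carry out by hand.

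\subsection*{Conventions}
We work over a field $\F$ of any characteristic. Algebras are unital, and the algebras $R$ in our formulas are concentrated in degree zero. Tensor products follow the Koszul sign rule, and $K[r]_n=K_{n-r}$. The Hochschild differential is $b=\sum(-1)^rd_r$, and the differential of an operation $x$ is $Dx=b\circ x-(-1)^{|x|}x\circ b$. In \cite{klamt} maps act from the right and $b$ has the opposite sign. The resulting complexes are isomorphic to ours by changing signs of homogeneous components.

\section{Recollections on Hochschild chains and operations}

\subsection{Hochschild chains of polynomial algebras}
For a commutative algebra $R$ we have $C_n(R)=R^{\otimes(n+1)}$. On $a_0\otimes\cdots\otimes a_n$, the face $d_r$ multiplies $a_r$ with $a_{r+1}$ if $r<n$, and $d_n$ multiplies $a_n$ into $a_0$. The shuffle product makes $C(R)$ a graded commutative dg-algebra, naturally in $R$ \cite[Section 4.2]{loda98}. Writing $[a]$ for the cycle $1\otimes a$, its definition gives
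\begin{equation}\label{eq:antisym}
a_0[a_1]\cdots[a_k]=\sum_{\pi\in\Sigma_k}\sgn(\pi)\,a_0\otimes a_{\pi(1)}\otimes\cdots\otimes a_{\pi(k)}.
\end{equation}
Let $\dd a$ be the homology class of $[a]$. The boundary of $1\otimes a\otimes a'$ yields the Leibniz rule $\dd(aa')=a\,\dd a'+a'\,\dd a$.

\begin{Prop}[{\cite[Theorem 3.2.2]{loda98}}]\label{prop:hkr}
For $R=\F[t_1,\ldots,t_l]$, the algebra $H_*(C(R))$ is the exterior algebra $\Omega_R$ over $R$ on $\dd t_1,\ldots,\dd t_l$.
\end{Prop}

This is the elementary case of the Hochschild--Kostant--Rosenberg theorem, and it holds over any commutative ground ring. For one variable it follows from the bimodule resolution $0\to R\otimes R\to R\otimes R\to R\to0$ given by $t\otimes1-1\otimes t$. The K\"unneth theorem for the shuffle map then gives the general case.

\subsection{Formal operations and generic chains}\label{sec:formal}
The morphism space $\Com(S,S')$ has as basis the maps of finite sets $S\to S'$. Given $n,m\geq0$ and a tuple $h=(h_1,\ldots,h_n)$ of nonnegative integers, put $|h|=\sum h_i$, set $h_i=0$ for $i>n$, and let
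\[S_h=\{(i,r)\mid 1\leq i\leq n+m,\ 0\leq r\leq h_i\},\]
ordered lexicographically. The iterated Hochschild complex of a dg-functor $\Phi:\Com\to\Ch$, introduced in \cite{ww}, is
\[C^{(n,m)}(\Phi)=\bigoplus_h\Phi(S_h)[|h|].\]
It is the total complex for the differential of $\Phi$ and the $n$ Hochschild differentials. For $\Phi=R^{\otimes-}$ it equals $C(R)^{\otimes n}\otimes R^{\otimes m}$. We fix $n_1,m_1,n_2,m_2$ and write
\[N=\Nat_\Com(\oc{n_1}{m_1},\oc{n_2}{m_2})\]
for the complex of maps $C^{(n_1,m_1)}(\Phi)\to C^{(n_2,m_2)}(\Phi)$ natural in $\Phi$.

From now on $S_h$ refers to $(n,m)=(n_1,m_1)$. Let $R_h=\F[t_{i,r}\mid(i,r)\in S_h]$ and define the \emph{generic chain}
\[\tau_h=\bigotimes_{i=1}^{n_1+m_1}(t_{i,0}\otimes\cdots\otimes t_{i,h_i})\ \in\ C(R_h)^{\otimes n_1}\otimes R_h^{\otimes m_1}.\]
Consider the dg-algebra $T(R)=C(R)^{\otimes n_2}\otimes R^{\otimes m_2}$, and let $\iota_j$ be the inclusion of its $j$--th tensor factor. The differential of $T(R_h)$ preserves the degree in each variable. Hence the \emph{multilinear part} $M_h\subset T(R_h)$, where every variable has degree one, is a direct summand as a complex.

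\begin{Lemma}\label{le:generic}
The map $x\mapsto(x(\tau_h))_h$ is an isomorphism of graded vector spaces $N\to\prod_hM_h[-|h|]$.
\end{Lemma}
\begin{proof}
By the Yoneda lemma, evaluation on $\id_{S_h}$ identifies the natural maps $\Phi(S_h)\to C^{(n_2,m_2)}(\Phi)$ with $C^{(n_2,m_2)}(\Com(S_h,-))$ (cf.\ \cite[Theorem 2.1]{wahl}). Send $g:S_h\to S'$ to the tensor whose factor at $s'\in S'$ is the product of the variables indexed by $g^{-1}(s')$. This identifies the functor $\Com(S_h,-)$ with the multilinear part of $R_h^{\otimes-}$, and $\id_{S_h}$ with $\tau_h$.
\end{proof}

So multilinear formulas define formal operations, and identities between formal operations can be checked on polynomial algebras. Put $N^p=\bigoplus_{|h|=p}M_h[-p]$, so that $N=\prod_{p\geq0}N^p$, and write $x_p$ for the component of $x$ in $N^p$. We set $N^{-1}=0$. With $\delta x=x\circ b$ we have
\begin{equation}\label{eq:D}
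(Dx)_p=b\,x_p-(-1)^{|x|}\,\delta x_{p-1}.
\end{equation}

\subsection{Loday's shuffle operations and Connes' operator}
These operations are
\begin{align*}
sh^k(a_0\otimes\cdots\otimes a_n)&=\sum a_0\cdot(1\otimes u_1)\cdots(1\otimes u_k),\\
B(a_0\otimes\cdots\otimes a_n)&=\sum_{r=0}^n(-1)^{nr}\,1\otimes a_r\otimes\cdots\otimes a_n\otimes a_0\otimes\cdots\otimes a_{r-1}.
\end{align*}
The first sum runs over all ways of cutting $a_1\otimes\cdots\otimes a_n$ into $k$ consecutive nonempty blocks $u_1,\ldots,u_k$. In particular, $sh^0$ is the projection onto $C_0(R)=R$. We put $B^k=B\circ sh^k$.

It is classical that these operations are cycles \cite{loda89,loda98}, and we briefly recall why. The map $sh^0$ is a chain map since $b$ vanishes on $C_1(R)$. Deconcatenation $C(R)\to C(R)\otimes_RC(R)$ is a chain map, because the boundary terms at the cut cancel in pairs. For $k\geq1$, the map $sh^k$ is the composite of iterated deconcatenation, $(\id-sh^0)^{\otimes k}$ and the shuffle product. For $B$, let $\rho$ be the signed rotation of $C_n(R)$, let $\nu=\sum_{r=0}^n\rho^r$, and let $b'$ be $b$ without its last face. Then $Bc=1\otimes\nu c$ and $b(1\otimes c)=(1-\rho)c-1\otimes b'c$. The standard identities $(1-\rho)\nu=0$ and $b'\nu=\nu b$ give $bB=-Bb$, without any normalization.

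\begin{Lemma}\label{le:lowest}
The operations $sh^k$ and $B^k$ vanish on $C_n(R)$ for $n<k$, and
\[sh^k(a_0\otimes\cdots\otimes a_k)=a_0[a_1]\cdots[a_k],\qquad B^k(a_0\otimes\cdots\otimes a_k)=[a_0][a_1]\cdots[a_k].\]
\end{Lemma}
\begin{proof}
There is no way to cut into $k$ nonempty blocks if $n<k$, and exactly one if $n=k$. For the last formula, apply $B$ to \eqref{eq:antisym}. Every ordering of $a_0,\ldots,a_k$ is in a unique way a rotation of one starting with $a_0$, and $(-1)^{kr}$ is the sign of the rotation by $r$ places.
\end{proof}

\section{The complex of multilinear forms}
The map $\delta:N^p\to N^{p+1}$ squares to zero and commutes with $b$. It therefore makes
\[E^p=H_*(N^p,b)\]
into a cochain complex $E$. In Section \ref{sec:words} we describe $E$ in terms of words, and in Section \ref{sec:result} we compute its cohomology.

\subsection{Forms as words}\label{sec:words}
By Proposition \ref{prop:hkr} and the K\"unneth formula, $H_*(M_h)$ is the multilinear part of $\Omega_{R_h}^{\otimes n_2}\otimes R_h^{\otimes m_2}$. A basis is obtained by choosing for each variable $t$ one of the factors
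\[\iota_j(t)\quad(1\leq j\leq n_2+m_2)\qquad\text{or}\qquad\iota_j(\dd t)\quad(1\leq j\leq n_2),\]
and multiplying these factors in the order of $S_h$. We record the choices by letters $e_j$ and $y_j$, respectively, and let $V$ be the vector space with these letters as basis. Then
\begin{equation}\label{eq:words}
H_*(M_h)=V^{\otimes(h_1+1)}\otimes\cdots\otimes V^{\otimes(h_{n_1}+1)}\otimes V^{\otimes m_1}.
\end{equation}

Let $W$ denote the complex $E$ in the case $n_1=1$, $m_1=0$, so that $W^n=V^{\otimes(n+1)}$. We have $d_r\tau_{n+1}=\varphi_r\tau_n$ for algebra maps $\varphi_r:\F[t_0,\ldots,t_n]\to\F[t_0,\ldots,t_{n+1}]$. For $r\leq n$, the map $\varphi_r$ sends $t_r$ to $t_rt_{r+1}$ and raises the indices of the later variables by one. The map $\varphi_{n+1}$ sends $t_0$ to $t_0t_{n+1}$ and fixes the other variables. By naturality,
\[(\delta x)(\tau_{n+1})=\sum_{r=0}^{n+1}(-1)^r\varphi_r\big(x(\tau_n)\big).\]
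By the Leibniz rule, $\varphi_r$ for $r\leq n$ replaces the letter belonging to $t_r$ according to
\[\Delta(e_j)=e_je_j,\qquad\Delta(y_j)=y_je_j+e_jy_j.\]
The map $\varphi_{n+1}$ applies $\Delta$ to the initial letter and moves the second of the two new letters to the end, with the sign coming from reordering one-forms. For a word $w=v_1\cdots v_n$ with $q$ letters of type $y$, this gives
\begin{equation}\label{eq:delta}
\delta(e_jw)=e_j\,\partial_jw,\qquad\delta(y_jw)=y_j\,\partial_jw+e_j\big(y_jw-(-1)^{n+q}\,wy_j\big),
\end{equation}
where
\begin{equation}\label{eq:partial}
\partial_jw=e_jw+\sum_{r=1}^n(-1)^r\,v_1\cdots\Delta(v_r)\cdots v_n+(-1)^{n+1}\,we_j.
\end{equation}

For arbitrary $n_1$ and $m_1$, the differential acts on the $i$--th factor of $\tau_h$ with the sign $(-1)^{h_1+\cdots+h_{i-1}}$. The corresponding substitutions involve only the variables $t_{i,r}$ of that factor, so they act as above on the $i$--th block of \eqref{eq:words}. Placing $V$ in cochain degree zero, we conclude that
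\begin{equation}\label{eq:tensor}
E=W^{\otimes n_1}\otimes V^{\otimes m_1}
\end{equation}
as cochain complexes.

\subsection{The cohomology of $W$}\label{sec:result}

\begin{Prop}\label{prop:W}
The following words are cocycles, and their classes form a basis of $H^*(W)$:
\[e_jy_j^k,\ \ y_j^{k+1}\in W^k\quad(j\leq n_2,\ k\geq0),\qquad\qquad e_j\in W^0\quad(j>n_2).\]
\end{Prop}
\begin{proof}
Let $U$ be the span of all words, including the empty word $1$. By the first formula in \eqref{eq:delta}, $(U,\partial_j)$ is a complex, and we begin with its cohomology. Fix $j$ and write $e,y,\partial$ for $e_j,y_j,\partial_j$. If $j>n_2$ there is no letter $y$, and only $k=0$ occurs below. From \eqref{eq:partial} we read off
\[\partial1=0,\qquad\partial(yw)=-y\,\partial w,\qquad\partial(ew)=e\,(ew-\partial w),\]
and, for a letter $v$ of index different from $j$,
\[\partial(vw)=evw+(\text{words whose first letter has index different from }j).\]
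So the span $P$ of the nonempty words not starting with $y$ is a subcomplex, and
\[U=\bigoplus_{k}\big(\F y^k\oplus y^kP\big)\]
is a decomposition into subcomplexes. Up to shift and sign, each $y^kP$ is a copy of $P$.

Define $\sigma:P\to U$ by $\sigma(ew)=w$ and $\sigma(vw)=0$. The formulas for $\partial(ew)$ and $\partial(vw)$ say that $\sigma\partial+\partial\sigma$ is the inclusion $P\to U$. Hence every cocycle in $P$ is a coboundary in $U$, and therefore in the direct summand $P$. It follows that the words $y_j^k$ form a basis of $H^*(U,\partial_j)$.

By \eqref{eq:delta}, there is a short exact sequence of complexes
\[0\to\bigoplus_{j\leq n_2+m_2}e_jU\to W\to\bigoplus_{j\leq n_2}y_jU\to0,\]
in which the summands $e_jU$ and $y_jU$ are copies of $(U,\partial_j)$. The basis elements $y_jy_j^k$ of the cohomology of the quotient are cocycles in $W$, by \eqref{eq:delta} with $n=q=k$. Thus the connecting map vanishes and the claim follows.
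\end{proof}

\section{The homology of the formal operations}
We now state the main theorem precisely. To prove it, we match the lowest components of the generators with the words of Proposition \ref{prop:W}, and then approximate an arbitrary cycle one component at a time.

\subsection{The generators and the main theorem}

\begin{Def}[{cf.\ \cite[Definition 3.3]{klamt}}]\label{def:elements}
Let $k=(k_1,\ldots,k_{n_1})$ be a tuple of nonnegative integers, and put $k_i=0$ for $i>n_1$. Consider functions
\[f:\{1,\ldots,n_1+m_1\}\to\{1,\ldots,n_2+m_2\},\qquad s:\{1,\ldots,n_1+m_1\}\to\{0,1\}\]
such that $k_i=s(i)=0$ whenever $f(i)>n_2$. Let $z_i=sh^{k_i}$ if $s(i)=0$ and $z_i=B^{k_i}$ if $s(i)=1$. Identifying $R$ with $C_0(R)$, define $x_{k,f,s}\in N$ by
\[x_{k,f,s}(c_1\otimes\cdots\otimes c_{n_1+m_1})=\pm\prod_{i=1}^{n_1+m_1}\iota_{f(i)}(z_ic_i)\ \in T(R),\]
where $\pm$ is the Koszul sign of applying $z_1\otimes\cdots\otimes z_{n_1+m_1}$. Let $A_k=A_{k_1,\ldots,k_{n_1}}$ be the span of the $x_{k,f,s}$ for all such $f$ and $s$.
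\end{Def}

These are Klamt's generators, with her function $s$ extended by zero. If $f(i)>n_2$, then $z_i$ is the projection $C(R)\to R$ or the identity of $R$. Multiplication in $T(R)$ takes the shuffle product, respectively the ordinary product, of all terms sent to the same output. Since this multiplication is a chain map and the $z_i$ are cycles, $x_{k,f,s}$ is a cycle of degree $\sum_i s(i)$.

\begin{Theorem}\label{th:main}
Summation is a well-defined injective chain map $\prod_kA_k\to N$, and it is a quasi-isomorphism. Every homology class of $N$ has a unique representative of the form $\sum c_{k,f,s}\,x_{k,f,s}$ with $c_{k,f,s}\in\F$, where the sum may be infinite.
\end{Theorem}

For $n_1=n_2=1$ and $m_1=m_2=0$ the generators are the $sh^k$ and the $B^k$, so this contains Theorem \ref{Th:A}.

\begin{Example}
In $\Nat_\Com(\oc{1}{2},\oc{1}{1})$ take $k_1=2$, $f=(1,1,2)$ and $s=(0,1,0)$. The operation is $c\otimes a\otimes a'\mapsto\pm\,(sh^2(c)\cdot[a])\otimes a'$. Its first nonzero value on a generic chain represents the form $t_{1,0}\,\dd t_{1,1}\,\dd t_{1,2}\,\dd t_{2,0}\otimes t_{3,0}$, which is the word $e_1y_1y_1\otimes y_1\otimes e_2$.
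\end{Example}

\subsection{Lowest components}
Put $N^{\geq p}=\prod_{q\geq p}N^q$. Suppose that $z\in N^{\geq p}$ is homogeneous and $Dz\in N^{\geq p+2}$. By \eqref{eq:D} we have $bz_p=0$ and $\delta z_p=\pm bz_{p+1}$. Hence $z_p$ represents a cocycle in $E^p$, whose class we denote by $\ell_p(z)\in H^p(E)$. Let $A^p$ be the span of the finitely many $x_{k,f,s}$ with $|k|=p$.

\begin{Lemma}\label{le:basis}
We have $A^p\subset N^{\geq p}$, and the classes $\ell_p(x_{k,f,s})$ with $|k|=p$ form a basis of $H^p(E)$.
\end{Lemma}
\begin{proof}
If $|h|\leq|k|$ and $h\neq k$, then $h_i<k_i$ for some $i$, so $x_{k,f,s}(\tau_h)=0$ by Lemma \ref{le:lowest}. By the same lemma, $x_{k,f,s}(\tau_k)$ represents $\pm w_1\otimes\cdots\otimes w_{n_1+m_1}$, where
\[w_i=e_{f(i)}\,y_{f(i)}^{k_i}\ \text{ if }s(i)=0,\qquad w_i=y_{f(i)}^{k_i+1}\ \text{ if }s(i)=1.\]
As $(k_i,f(i),s(i))$ runs through its allowed values, $w_i$ runs through the basis of Proposition \ref{prop:W} if $i\leq n_1$, and through the basis of $V$ if $i>n_1$. Now apply the K\"unneth formula to \eqref{eq:tensor}.
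\end{proof}

\subsection{Successive approximation}

\begin{Lemma}\label{le:step}
Let $z\in N^{\geq p}$ be homogeneous with $Dz\in N^{\geq p+2}$. Then there are $x\in A^p$ of degree $|z|$ and $u\in N^{\geq p-1}$ of degree $|z|+1$ such that $z-x-Du\in N^{\geq p+1}$.
\end{Lemma}
\begin{proof}
By Lemma \ref{le:basis} we can choose $x$ with $\ell_p(z-x)=0$. This means that $z_p-x_p=bu_p+(-1)^{|z|}\delta u_{p-1}$ for some $u_p\in N^p$ and $u_{p-1}\in N^{p-1}$ with $bu_{p-1}=0$. Take $u=u_{p-1}+u_p$ and use \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:basis}, the $x_{k,f,s}$ with $|k|=p$ form a basis of $A^p$, so $\prod_kA_k=\prod_pA^p$. Since $A^p\subset N^{\geq p}$, a sum $\sum_px^{(p)}$ with $x^{(p)}\in A^p$ is finite in each component, and it is a cycle. It remains to show that every cycle is homologous to such a sum, and that such a sum is a boundary only if all $x^{(p)}$ vanish.

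Let $z$ be a homogeneous cycle. Apply Lemma \ref{le:step} for $p=0,1,2,\ldots$, each time to the cycle left over from the previous step. This produces $x^{(p)}\in A^p$ and $u^{(p)}\in N^{\geq p-1}$ with
\[z=\sum_px^{(p)}+D\sum_pu^{(p)},\]
both sums being finite in each component.

Now suppose that $\sum_qx^{(q)}=Dw$ with $w$ homogeneous, and that $p$ is minimal with $x^{(p)}\neq0$. Then $Dw\in N^{\geq p}$. If $w\in N^{\geq q}$ with $q\leq p-2$, Lemma \ref{le:step} lets us subtract a cycle from $w$ so that the result lies in $N^{\geq q+1}$. We may therefore assume that $w\in N^{\geq p-1}$. Then \eqref{eq:D} gives $bw_{p-1}=0$ and $(x^{(p)})_p=bw_p\pm\delta w_{p-1}$. So $\ell_p(x^{(p)})=0$, which contradicts Lemma \ref{le:basis}.
\end{proof}

\begin{Remark}
We used that $\F$ is a field only in the K\"unneth formula. Over $\Z$, every complex to which we applied it is free and has free homology, by Propositions \ref{prop:hkr} and \ref{prop:W}. So the same proof gives Theorem \ref{th:main} with integer coefficients.
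\end{Remark}

\end{document}
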